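\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title{\bf Well-posedness with moving saturation fronts for a degenerate Fisher-KPP equation not in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for $\partial_tI=(1-I)\Delta I+I(1-I)$ in $\RR^N$. Weak solutions are not unique, and the known uniqueness classes exclude the saturated travelling waves found by Alfaro, Herda and Natale. We give, in every dimension, a notion of weak solution which is unique, generates a semigroup and contains all these waves. The set $\{I=1\}$ then advances at a speed equal to a log-Lipschitz constant of the initial datum. We also show that an arbitrary weak solution is determined by its datum and by a source hidden in the saturated set. Finally, we derive the equation rigorously from a nonlocal epidemic model, for all measurable data.
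\end{abstract}

\section{Introduction}\label{s:intro}

This paper is about the Cauchy problem
\begin{equation}\label{edp}
\partial_t I=(1-I)\Delta I+I(1-I),\quad t>0,\ x\in\RR^N,\qquad I(0,\cdot)=I_0,
\end{equation}
where $N\geq1$ and $0\leq I\leq 1$ is a density of infectious individuals. Diffusion switches off on the \emph{saturated set} $\{I=1\}$, and weak solutions are far from unique. We introduce a notion of solution which restores uniqueness, lets the saturated set advance, and includes every travelling wave. This solves a problem raised by Alfaro, Herda and Natale \cite{AHN}.

\medskip

In the distributed-contacts models of Kendall \cite{Ken} and Mollison \cite{Mol}, a susceptible individual is infected at rate $J*I$, where $J$ is a probability density. Without recovery, this gives $\partial_tI=(1-I)(J*I-I)+I(1-I)$. Assume that $J$ is radial and that $J_2\coloneqq\int|z|^2J(z)\,dz<+\infty$. Concentrating the kernel, with the diffusive normalization of the nonlocal term, leads to
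\begin{equation}\label{nonlocal}
\partial_tI=(1-I)L_\ep I+I(1-I),\qquad L_\ep f\coloneqq\frac{2N}{J_2\,\ep^2}(J_\ep*f-f),\qquad J_\ep\coloneqq\ep^{-N}J(\cdot/\ep).
\end{equation}
Since $L_\ep f\to\Delta f$ for smooth $f$, equation \eqref{edp} is the formal limit of \eqref{nonlocal}.

The travelling waves $I=u(x\cdot e-ct)$ of \eqref{edp}, with $|e|=1$, are studied in \cite{AHN}. They exist if and only if $c\geq2$. For each such speed, up to translation, one wave takes its values in $(0,1)$ and infinitely many others are \emph{saturated}. The profile of a saturated wave equals $1$ on some half-line $(-\infty,z^*]$, decreases to $0$ on $(z^*,+\infty)$, and satisfies
\begin{equation}\label{wave}
1-u(z^*+s)\sim c\,s|\log s|\quad\text{as } s\searrow0.
\end{equation}
The authors ask for a notion of weak solution which ensures uniqueness and still captures these waves, and they expect the failure of the Lipschitz property in \eqref{wave} to matter. They also ask what decides the spreading speed when $I_0=1$ on a region.

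\medskip

The difficulty is an old one. For $\partial_tS=S\Delta S$ and its variants, with $S$ in the role of $1-I$, non-uniqueness was found by Ughi \cite{Ugh} and by Dal Passo and Luckhaus \cite{DL}; see also \cite{BDU92}. The support of a weak solution never grows, but it may shrink arbitrarily fast \cite{DL}. Uniqueness has been recovered through a logarithmic formulation \cite{Ugh}, through maximality or vanishing viscosity \cite{DL,BDU90}, and through a bound on the second derivative \cite{DG}. In each case the support of the selected solution does not shrink, so that the saturated waves are lost. On the nonlocal side, local limits are known for linear equations \cite{AMRT} and for bounded solutions of filtration equations \cite{TEJ}. Equation \eqref{nonlocal} is a filtration equation with reaction for $-\log(1-I)$, but this function is infinite on the saturated set.

\medskip

Our starting point is that \eqref{wave} reflects a general law: the coefficient of $s|\log s|$ at the edge of the saturated set is the normal velocity of that edge. We call this coefficient the \emph{sharpness}. Requiring the sharpness to be conserved turns \eqref{edp} into a free boundary problem, and we prove that this problem is well-posed in every dimension. We then identify what distinguishes any two weak solutions from one another, and which solution is selected by \eqref{nonlocal}.

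\section{Main results}\label{s:results}

We write $Q\coloneqq[0,+\infty)\times\RR^N$. Open and closed balls, always of positive radius, are denoted by $B(y,r)$ and $\bar B(y,r)$. The distance to the empty set is $+\infty$. Let $\cF$ be the set of measurable functions $I:Q\to[0,1]$ such that $\nabla I\in L^2_\loc(Q)$; this includes integrability up to $t=0$. We use the weak formulation of \cite{AHN}, with an initial datum.

\begin{defi}[Weak solution]\label{defi:weak}
Let $I_0:\RR^N\to[0,1]$ be measurable. A weak solution of \eqref{edp} is a function $I\in\cF$ such that, for all $\varphi\in C^1_c(Q)$,
\[
\int_Q\left(I\partial_t\varphi-(1-I)\nabla I\cdot\nabla\varphi+|\nabla I|^2\varphi+I(1-I)\varphi\right)+\int_{\RR^N}I_0\,\varphi(0,\cdot)=0 .
\]
It is a continuous weak solution if moreover $I\in C(Q)$.
\end{defi}

\begin{defi}[Sharpness of a profile]\label{defi:sharp}
Let $f:\RR^N\to[0,1]$ be continuous. A contact pair of $f$ is a couple $(x_0,\nu)\in\RR^N\times\mathbb S^{N-1}$ such that $f(x_0)=1$ and $f<1$ in $B(x_0+r\nu,r)$ for some $r>0$. The sharpness of $f$ is
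\[
\sigma(f)\coloneqq\sup_{(x_0,\nu)}\ \limsup_{s\searrow0}\frac{1-f(x_0+s\nu)}{s|\log s|}\in[0,+\infty],
\]
where the supremum runs over contact pairs, and $\sigma(f)\coloneqq0$ if there is none.
\end{defi}

Lipschitz profiles have sharpness $0$. By \eqref{wave}, a saturated wave of speed $c$ has sharpness $c$.

\begin{defi}[Admissible solution]\label{defi:adm}
Let $c\geq0$. A solution of sharpness $c$ is a continuous weak solution whose saturated sets $K(t)\coloneqq\{I(t,\cdot)=1\}$ have the following properties.
\begin{enumerate}[(i)]
\item $K(t)$ is nondecreasing for $t\geq0$, and is a (possibly empty) union of closed balls for $t>0$.
\item For every $t>0$ and every contact pair $(x_0,\nu)$ of $I(t,\cdot)$,
\begin{equation}\label{bc}
\lim_{s\searrow0}\frac{1-I(t,x_0+s\nu)}{s|\log s|}=c .
\end{equation}
\end{enumerate}
An {\bf admissible} solution is a solution of sharpness $c=\sigma(I_0)$.
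\end{defi}

Condition \eqref{bc} plays the part of the slope condition in the flame model of Caffarelli and V\'azquez \cite{CV}. It bears on each time slice separately, and does not mention the velocity of the front. Here is our main result.

\begin{theo}[Well-posedness with a moving front]\label{th:main}
Let $I_0:\RR^N\to[0,1]$ be continuous, $K_0\coloneqq\{I_0=1\}$ and $d_0\coloneqq\dist(\cdot,K_0)$. Let $c\geq0$. If $c=0$, assume that $K_0$ is a union of closed balls.
\begin{enumerate}[(i)]
\item There is exactly one solution $I$ of sharpness $c$ with datum $I_0$. Its saturated set is
\[
K(t)=\{x\in\RR^N:\ d_0(x)\leq ct\}.
\]
\item If $\tilde I$ is a continuous weak solution such that $\tilde I(0,\cdot)\leq I_0$ and $\sigma(\tilde I(t,\cdot))\leq c$ for all $t>0$, then $\tilde I\leq I$.
\item Let $I^n$ be solutions of sharpness $c_n\to c>0$. If $I^n_0\to I_0$ locally uniformly and $\dist(\cdot,\{I_0^n=1\})\to d_0$ pointwise, then $I^n\to I$ locally uniformly in $Q$.
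\end{enumerate}
Let $X$ be the set of continuous $I_0:\RR^N\to[0,1]$ such that either $0<\sigma(I_0)<+\infty$, or $\sigma(I_0)=0$ and $K_0$ is a union of closed balls.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item Every $I_0\in X$ has a unique admissible solution, and these solutions form a semigroup on $X$. Every travelling wave, saturated or not and of any speed, is the admissible solution issued from its own profile.
\end{enumerate}
\end{theo}

When $c>0$, the closed set $K_0$ is arbitrary, and fronts may develop corners, merge, or close holes. When $c=0$, the assumption on $K_0$ is necessary for existence, by Lemma \ref{lem:exact}. By $(ii)$, the admissible solution has a second description: it is the largest continuous weak solution that never becomes sharper than its datum. Some condition like \eqref{bc} is needed, since the equation alone allows any regular advancing front (Proposition \ref{prop:prescribed}).

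The spreading speed is therefore not decided by the tail of the datum alone.

\begin{cor}[Spreading speed]\label{cor:spread}
Let $I$ be the admissible solution issued from a compactly supported $I_0\in X$, $I_0\not\equiv0$, and let $c^*\coloneqq\max(2,\sigma(I_0))$. Then, as $t\to+\infty$,
\[
\inf_{|x|\leq ct}I(t,x)\to1\quad\text{if }0\leq c<c^*,\qquad \sup_{|x|\geq ct}I(t,x)\to0\quad\text{if }c>c^*.
\]
\end{cor}

We now drop all regularity assumptions. Let $\Phi$ be the set of nonnegative, bounded, compactly supported functions of $H^1(\RR^N)$. We use the convention $0\cdot\infty=0$.

\begin{defi}[Exposure]\label{defi:exposure}
The exposure of $I\in\cF$ is defined, for almost every $t>0$ and all $\phi\in\Phi$, by
\[
E_t[I](\phi)\coloneqq-\int\phi\log(1-I(t,\cdot))+\int_0^t\!\!\int\left(\nabla I\cdot\nabla\phi-I\phi\right)\ \in(-\infty,+\infty].
\]
Given measurable $I_0:\RR^N\to[0,1]$ and $T:\RR^N\to[0,+\infty]$, we call $I$ a $T$-solution if, for almost every $t>0$ and all $\phi\in\Phi$,
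\begin{equation}\label{Tsol}
E_t[I](\phi)=\int M(t,\cdot)\,\phi,\qquad M(t,x)\coloneqq\begin{cases}-\log(1-I_0(x))&\text{if }t<T(x),\\+\infty&\text{if }t\geq T(x).\end{cases}
\end{equation}
\end{defi}

For a smooth solution of $\partial_tI=(1-I)(\Delta I+I+\mu)$ with $I<1$, the exposure has density $-\log(1-I_0)+\int_0^t\mu$. It thus records the infection which comes from outside. A $T$-solution describes an epidemic in which the whole population at $x$ is infected from outside at time $T(x)$. For $T\equiv+\infty$, \eqref{Tsol} is Ughi's logarithmic formulation \cite{Ugh}, except that both sides may be infinite. Infinite data and expanding singular sets appear, for fast diffusion, in the work of Chasseigne and V\'azquez \cite{ChV}.

\begin{theo}[Arbitrary weak solutions]\label{th:all}
Two elements of $\cF$ which have the same exposure for almost every $t$ are equal. If $I$ is a weak solution of \eqref{edp}, then for almost every $t>0$ and all $\phi\in\Phi$,
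\begin{equation}\label{hidden}
E_t[I](\phi)=\lim_{\delta\searrow0}\left(-\int\phi\log(1-I_0+\delta)+\int_0^t\!\!\int\frac{\delta\,|\nabla I|^2}{(1-I+\delta)^2}\,\phi\right).
\end{equation}
Hence the last integral has a limit $H_t(\phi)\in[0,+\infty]$ whenever $\phi\log(1-I_0)\in L^1$, and a weak solution is uniquely determined by $I_0$ and $H$.
\end{theo}

The functional $H$ is a nonnegative source, produced where $I$ reaches $1$. Definition \ref{defi:weak} cannot see it, because it is multiplied there by $1-I$. The theorem says that this is the only cause of non-uniqueness.

\begin{theo}[The local limit]\label{th:limit}
Let $I_0:\RR^N\to[0,1]$ and $T:\RR^N\to[0,+\infty]$ be measurable.
\begin{enumerate}[(i)]
\item There is a unique $T$-solution $I$. It is nondecreasing in $I_0$ and nonincreasing in $T$.
\item Let $I^\ep$ solve \eqref{nonlocal} for $0<t<T(x)$ with datum $I_0$, and equal $1$ for $t\geq T(x)$. Then $I^\ep\to I$ in $L^1_\loc(Q)$ as $\ep\to0$.
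\item The solution of Theorem \ref{th:main}\,$(i)$ is the $T$-solution with $T=d_0/c$ if $c>0$, and with $T\equiv+\infty$ if $c=0$.
\end{enumerate}
\end{theo}

The case $T\equiv+\infty$ justifies the passage from \eqref{nonlocal} to \eqref{edp}. A general $T$-solution need not be a weak solution, since it may jump at $t=T(x)$, as it does for $T\equiv1$.

Theorem \ref{th:limit} also shows that saturated waves arise from the nonlocal model when infection is forced along the front. Our last result shows that they do not arise otherwise from approximations of their profiles.

\begin{prop}[Two obstructions]\label{prop:nogo}\
\begin{enumerate}[(i)]
\item Let $I^n$ be $T$-solutions with $T\equiv+\infty$, or solutions of \eqref{nonlocal} with $\ep=\ep_n$. If their data converge locally uniformly to the profile of a saturated wave, then $I^n$ does not converge to this wave in $L^1_\loc(Q)$.
\item There are two saturated waves which are ordered at $t=0$ and lose this order later.
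\end{enumerate}
\end{prop}

Consider any notion of solution which contains all saturated waves and selects the solution with $T\equiv+\infty$ when $\sup I_0<1$. By the proposition, it is neither continuous for the uniform topology on data nor order preserving. So hypotheses on the front, like those of Theorem \ref{th:main}\,$(ii)$ and $(iii)$, cannot be avoided.

\medskip

The proofs occupy Section \ref{s:proofs}. Subsection \ref{ss:log} contains the proof of Theorem \ref{th:all} and a comparison principle. In subsection \ref{ss:barriers} we build barriers with the exact $s|\log s|$ behavior, and in subsection \ref{ss:front} we use them to prove Theorem \ref{th:main}. The local limit is treated in subsection \ref{ss:limit}, and the remaining statements in subsection \ref{ss:back}.

\section{Solutions of the Cauchy problem}\label{s:proofs}

From now on $S\coloneqq1-I$ and $S_0\coloneqq1-I_0$. Where $S>0$, equation \eqref{edp} reads
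\[
\cP[S]\coloneqq\partial_t\log S-\Delta S+1-S=0 .
\]
All our uniqueness proofs end with the next lemma, a localized form of the time-integration method of \cite{OKC}.

\begin{lem}[An energy criterion]\label{lem:energy}
Let $v:Q\to[-1,1]$ satisfy $\nabla v\in L^2_\loc(Q)$, and let $V(t,\cdot)\coloneqq\int_0^tv$. Assume that, for every $\psi\in C_c^\infty(\RR^N)$ and almost every $t$,
\begin{equation}\label{energy}
\int v^2\psi^2+\int\nabla V\cdot\nabla(v\psi^2)\leq\int Vv\,\psi^2 .
\end{equation}
Then $v=0$.
\end{lem}

\begin{proof}
Let $A(t)\coloneqq\int(|\nabla V|^2+V^2)\psi^2$. By \eqref{energy} and Young's inequality,
\[
A'\leq-2\int v^2\psi^2+4\int Vv\,\psi^2-4\int v\psi\,\nabla V\cdot\nabla\psi\leq4A+\int v^2\left(|\nabla\psi|^2-\psi^2\right).
\]
Take $\psi=\chi(x/R)\exp(-\frac12\sqrt{1+|x|^2})$, where $\chi$ is a smooth cut-off equal to $1$ near the origin. Then $|\nabla\psi|^2\leq\psi^2+CR^{-2}e^{-|x|}$, so that $A'\leq4A+CR^{-2}$. Since $A(0)=0$, letting $R\to+\infty$ gives $V=0$.
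\end{proof}

\subsection{Passing to the logarithm}\label{ss:log}

We first divide the equation by $S+\delta$, as is classical for this type of problem.

\begin{lem}[Logarithmic identity]\label{lem:log}
Let $I$ be a weak solution. For almost every $t$, all $\delta>0$ and all $\phi\in\Phi$,
\begin{equation}\label{logid}
-\int\phi\log\frac{S(t,\cdot)+\delta}{S_0+\delta}-\int_0^t\!\!\int\frac{S}{S+\delta}\big(\nabla S\cdot\nabla\phi+(1-S)\phi\big)=\int_0^t\!\!\int\frac{\delta|\nabla S|^2}{(S+\delta)^2}\,\phi .
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_tS=\nabla\cdot(S\nabla S)-|\nabla S|^2-S(1-S)$, with a flux in $L^2_\loc(Q)$ and a remainder in $L^1_\loc(Q)$. Mollify in $x$ at scale $h$. The mollified function $S^h$ is absolutely continuous in time and starts from the mollified datum. Multiply its equation by $\phi/(S^h+\delta)$ and integrate. Along a sequence $h\to0$, this multiplier converges boundedly almost everywhere, and its gradient converges in $L^2((0,t)\times\RR^N)$. The limit identity is \eqref{logid}.
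\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Let $I_1,I_2\in\cF$ have the same exposure, and let $\psi\in C_c^\infty(\RR^N)$. For almost every $t$, the functions $\phi_j\coloneqq S_j(t,\cdot)\psi^2$ belong to $\Phi$. Moreover $E_t[I_j](\phi_j)$ is finite, since $s\log s$ is bounded on $[0,1]$. Hence the four numbers $E_t[I_k](\phi_j)$ are finite. With $v\coloneqq S_1-S_2$ and $V\coloneqq\int_0^t v$, the equality $E_t[I_1](\phi_1)-E_t[I_1](\phi_2)=E_t[I_2](\phi_1)-E_t[I_2](\phi_2)$ reads
\[
\int v\,(\log S_1-\log S_2)\,\psi^2+\int\nabla V\cdot\nabla(v\psi^2)=\int Vv\,\psi^2 .
\]
Since $v(\log S_1-\log S_2)\geq v^2$, Lemma \ref{lem:energy} gives $v=0$.

Now let $I$ be a weak solution, and let $\delta\to0$ in \eqref{logid}. Recall that $\nabla S=0$ almost everywhere on $\{S=0\}$. We find that the limit in \eqref{hidden} exists and equals
\begin{equation}\label{Eprime}
E_t[I](\phi)+\int_0^t\!\!\int\one_{\{S=0\}}\phi .
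\end{equation}
If $E_t[I](\phi)=+\infty$, we are done. Otherwise, as the right hand side of \eqref{hidden} is nondecreasing in $t$, the quantity $E_s[I](\phi)$ is finite for almost every $s<t$. Then $S>0$ almost everywhere in $(0,t)\times\{\phi>0\}$, and the integral in \eqref{Eprime} vanishes.

Finally, by \eqref{hidden}, $E_t[I](\phi)$ equals $-\int\phi\log S_0+H_t(\phi)$ if $\phi\log S_0\in L^1$, and $+\infty$ if not. So $I_0$ and $H$ determine the exposure, hence $I$.
\end{proof}

\begin{lem}[Continuous weak solutions]\label{lem:cont}
Let $S:Q\to[0,1]$ be continuous. Then $1-S$ is a weak solution, with datum $1-S(0,\cdot)$, if and only if $S$ is of class $C^{1,2}$ and satisfies $\cP[S]=0$ in the open set $\{t>0,\ S>0\}$.
\end{lem}

\begin{proof}
Let $1-S$ be a weak solution. On a cylinder where $S$ is bounded away from $0$, subtract \eqref{logid} at two different times and let $\delta\to0$. We see that $w=\log S$ is a bounded weak solution of $\partial_tw=\nabla\cdot(e^w\nabla w)+e^w-1$. It is therefore smooth \cite{LSU}.

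Conversely, let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,+\infty)$. Put $\beta_\delta(s)\coloneqq\beta(s/\delta)$, $F_\delta(s)\coloneqq\int_0^s\beta_\delta$ and $\tilde F_\delta(s)\coloneqq\int_0^sr\beta_\delta(r)\,dr$. In the whole of $\{t>0\}$,
\[
\partial_tF_\delta(S)=\Delta\tilde F_\delta(S)-\big(\beta_\delta(S)+S\beta_\delta'(S)\big)|\nabla S|^2-\beta_\delta(S)S(1-S).
\]
For $0\leq\psi\in C_c^\infty(\RR^N)$, this gives $\int_0^t\!\int\beta_\delta(S)|\nabla S|^2\psi\leq\int\psi+t\int|\Delta\psi|$. Since $F_\delta(S)\to S$ uniformly, we get $\nabla S\in L^2_\loc(Q)$. The function $s\beta_\delta'(s)$ is bounded uniformly in $\delta$ and tends to $0$ pointwise. The weak formulation then follows by dominated convergence.
\end{proof}

\begin{lem}[Comparison in shrinking domains]\label{lem:comp}
Let $S_1,S_2\in\cF$ be continuous, with $S_1(0,\cdot)\leq S_2(0,\cdot)$. Assume that the sets $\Omega(t)\coloneqq\{S_1(t,\cdot)>0\}$ are nonincreasing in $t$, and that $S_2(t,\cdot)>0$ in $\Omega(t)$. Assume also that both functions are $C^{1,2}$ and satisfy $\cP[S_1]\leq\cP[S_2]$ in $\{t>0,\ S_1>0\}$. Then $S_1\leq S_2$.
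\end{lem}

\begin{proof}
Let $v\coloneqq(S_1-S_2)^+$ and $V\coloneqq\int_0^tv$. On $\{S_1>0\}$, let $w\coloneqq(\log S_1-\log S_2)^+$, so that $w\geq v$ and $w(0,\cdot)=0$. By Kato's inequality, $\partial_tw\leq\Delta v+v$ in the sense of distributions in $\{t>0,\ S_1>0\}$. Since $S_1>0$ on $[0,t]\times\Omega(t)$, we may integrate in time. For every $\phi\in\Phi$ supported in $\Omega(t)$, we obtain
\[
\int v(t,\cdot)\phi+\int\nabla V(t,\cdot)\cdot\nabla\phi\leq\int V(t,\cdot)\phi .
\]
For almost every $t$ we can take $\phi=(v(t,\cdot)-\delta)^+\psi^2$, which is supported in $\{S_1(t,\cdot)\geq\delta\}$. Letting $\delta\to0$ gives \eqref{energy}, so $v=0$.
\end{proof}

\begin{rema}
The proof is unchanged if the term $1-S$ is removed from $\cP$. Hence $\partial_tS=S\Delta S$ has at most one bounded continuous weak solution which preserves the zeros of a given datum. Dunlap and Graham \cite[Section 2]{DG} anticipated such a statement for $N=1$, in a setting which also allows unbounded solutions.
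\end{rema}

\subsection{Barriers near the front}\label{ss:barriers}

We repeatedly use the following \emph{contact principle}. Suppose that two positive $C^{1,2}$ functions satisfy $S_1=S_2$ at a point, and $S_1\leq S_2$ nearby at earlier or equal times. Then $\cP[S_1]\geq\cP[S_2]$ at this point. So the strict inequality $\cP[S_1]<\cP[S_2]$ rules out a first interior contact at a positive value.

In this subsection, $S:Q\to[0,1]$ is continuous, and of class $C^{1,2}$ in $\{t>0,\ S>0\}$.

\begin{lem}[No interior saturation]\label{lem:interior}
Assume that $S>0$ on $[0,t_0)\times\bar B(y,R)$, and that $\cP[S]=0$ there for $t>0$. Then, on $[0,t_0]\times\bar B(y,R)$,
\[
S(t,x)\geq e^{-(1+2N/R^2)t}\left(1-\frac{|x-y|^2}{R^2}\right)\min_{\bar B(y,R)}S(0,\cdot).
\]
\end{lem}

\begin{proof}
Let $\underline S$ be the right hand side multiplied by a constant in $(0,1)$. Where $\underline S>0$ we have $\cP[\underline S]\leq-\underline S<0$. Moreover $\underline S<S$ on the parabolic boundary for $t<t_0$. The contact principle and continuity conclude the proof.
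\end{proof}

For $0<\tau\leq t_0$, $c\geq0$ and $R>c\tau$, we call \emph{expanding ball} the set
\[
\cC(t_0,y,R,c,\tau)\coloneqq\{(t,x):\ t_0-\tau\leq t\leq t_0,\ |x-y|\leq R-c(t_0-t)\}.
\]

\begin{lem}[Upper barrier]\label{lem:upper}
Let $c\geq0$ and $\eta,\tau,r_0>0$. There is a continuous nondecreasing function $G$ on $[0,+\infty)$, with $G(0)=0$ and $G(s)\sim(c+\eta)s|\log s|$ as $s\searrow0$, such that the following holds. Assume that $\cP[S]\leq0$ in $\{t>0,\ S>0\}$. Assume that $S<G(h)$ on $\cC(t_0,y,R,c,\tau)$, where $h>0$ and $R-c\tau\geq r_0$. Then
\[
S(t_0,x)\leq G\big((|x-y|-R)^++h\big)\quad\text{for all }x\in\RR^N .
\]
In particular, if $S=0$ on this expanding ball, the conclusion holds with $h=0$.
\end{lem}

\begin{proof}
Let $c'\coloneqq c+\eta$ and $k\coloneqq N/r_0$. Define $G$ on $[0,\ell]$ by
\[
s=\int_0^{G(s)}\frac{dr}{A-c'\log r-kr},\qquad \ell\coloneqq\int_0^2\frac{dr}{A-c'\log r-kr},
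\]
where $A$ is so large that the denominator is positive on $(0,2]$ and $\ell\leq\eta\tau$. Set $G\coloneqq2$ on $[\ell,+\infty)$. As $s\searrow0$ we have $s\sim G/(c'|\log G|)$, that is $G(s)\sim c's|\log s|$. On $(0,\ell)$ we have $G'>0$ and $G''=-(c'/G+k)G'$.

Let $d(t,x)\coloneqq|x-y|-R+c'(t_0-t)+h$, and consider the compact set
\[
D\coloneqq\{(t,x):\ t_0-\tau\leq t\leq t_0,\ |x-y|\geq R-c(t_0-t),\ d(t,x)\leq\ell\}.
\]
On $D$ we have $|x-y|\geq r_0$ and $d\geq h+\eta(t_0-t)$. In particular, $D$ has no point at time $t_0-\tau$. On the inner boundary of $D$ we have $G(d)\geq G(h)>S$, and on the outer one $G(d)=2>S$. A contact can only occur where $G(d)\leq1$, and there
\[
\cP[G(d)]=-\frac{c'G'}{G}-G''-\frac{N-1}{|x-y|}G'+1-G=\left(k-\frac{N-1}{|x-y|}\right)G'+1-G>0 .
\]
So $S<G(d)$ in $D$. At the points $(t_0,x)$ outside $D$, the conclusion is immediate.
\end{proof}

\begin{lem}[Lower barrier]\label{lem:lower}
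Assume that $\cP[S]=0$ in $\{t>0,\ S>0\}$. Let $c,R,t_0>0$, and assume that $S(t,\cdot)>0$ on $\bar B(y,R+c(t_0-t))$ for every $t\in[0,t_0)$. Then $S(t_0,\cdot)>0$ in $B(y,R)$, and
\[
\liminf_{s\searrow0}\ \min_{|x-y|=R-s}\frac{S(t_0,x)}{s|\log s|}\geq c .
\]
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:interior}. Fix $\tau\in(0,t_0)$, and let $t_1\coloneqq t_0-\tau$ and $k\coloneqq2N/R$. Choose $a\in(0,c/k)$ such that $S>a$ on $\{t_1\}\times\bar B(y,R+c\tau)$ and on $[t_1,t_0]\times\partial B(y,R/2)$. Define $g:[0,+\infty)\to[0,a)$ by
\[
s=\int_0^{g(s)}\frac{dr}{c\log(a/r)-k(a-r)} .
\]
The denominator is at least $(c/a-k)(a-r)>0$, and the integral diverges at $r=a$, so $g$ is well defined. We have $g(s)\sim cs|\log s|$ as $s\searrow0$, $g'>0$ and $g''=(k-c/g)g'$.

Let $d\coloneqq R+c(t_0-t)-|x-y|$ and $m\coloneqq e^{-2(t-t_1)}$. In the region $\{t_1\leq t<t_0,\ |x-y|\geq R/2,\ d>0\}$ we have $\Delta(g(d))\geq g''-kg'=-cg'/g$. Therefore
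\[
\cP[m\,g(d)]\leq-2-\frac{cg'}{g}+m\frac{cg'}{g}+1<0 .
\]
On the parabolic boundary of this region, $m\,g(d)<S$. By the contact principle and continuity, $S(t_0,x)\geq e^{-2\tau}g(R-|x-y|)$ for $R/2\leq|x-y|\leq R$. Since $\tau$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{The motion of the front}\label{ss:front}

We first construct solutions with a given saturated set.

\begin{prop}[Prescribed fronts]\label{prop:prescribed}
Let $I_0:\RR^N\to[0,1]$ be continuous. Let $\Sigma\subset Q$ be a closed set whose time sections are nondecreasing and start from $\{I_0=1\}$. Assume that each $(t_0,x_0)\in\Sigma$ with $t_0>0$ belongs to an expanding ball $\cC(t_0,y,R,c,\tau)\subset\Sigma$. Then there is a unique continuous weak solution with datum $I_0$ such that $\{I=1\}=\Sigma$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemmas \ref{lem:cont} and \ref{lem:comp}. For existence, take smooth functions $S_{0,n}:\RR^N\to(0,1]$, each equal to $1$ outside a compact set, which decrease to $S_0$. Let $S_n$ solve
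\[
\cP[S_n]=-\mu_n,\qquad S_n(0,\cdot)=S_{0,n},\qquad\text{where}\quad\mu_n\coloneqq n\min\big(1,\dist(\cdot,Q\setminus\Sigma)\big).
\]
The a priori bounds $e^{-(n+1)t}\min S_{0,n}\leq S_n\leq1$ make this problem uniformly parabolic on bounded time intervals, so it has a global classical solution \cite[Chapter V]{LSU}. By Lemma \ref{lem:comp}, $S_n$ decreases to a function $S$, which is upper semicontinuous on $Q$.

If $(t_0,x_0)\notin\Sigma$, some cylinder $[0,t_1]\times\bar B(x_0,r)$ with $t_1>t_0$ avoids $\Sigma$. Lemma \ref{lem:interior} then bounds $S_n$ from below near $(t_0,x_0)$, uniformly in $n$. By interior estimates, $S$ is a positive classical solution in $\{t>0\}\setminus\Sigma$. The same lemma, with $r$ small, shows that $S$ is lower semicontinuous at the points $(0,x_0)\notin\Sigma$.

It remains to prove that $S=0$ on $\Sigma$. Indeed, upper semicontinuity then gives continuity on $\Sigma$, and Lemma \ref{lem:cont} applies. Let $(t_0,x_0)\in\Sigma$. The case $t_0=0$ is clear, so let $t_0>0$.

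Assume first that $(t_0,x_0)$ is interior to $\Sigma$, and take a cylinder $[t_0-r^2,t_0]\times\bar B(x_0,r)$ in the interior of $\Sigma$. For $\delta>0$, the function $\overline S\coloneqq\delta+(|x-x_0|^2+t_0-t)/r^2$ exceeds $1$ on the parabolic boundary. For large $n$, it satisfies $\cP[\overline S]>-\mu_n$ in the cylinder. Hence $S(t_0,x_0)\leq\delta$, and so $S(t_0,x_0)=0$.

In general, let $(t_0,x_0)\in\cC(t_0,y,R,c,\tau)\subset\Sigma$. For small $h>0$, the compact set $\cC(t_0,y,R-h,c,\tau/2)$ lies in the interior of $\Sigma$, because the sections of $\Sigma$ are nondecreasing. By Dini's theorem, $S_n\to0$ uniformly on this set. Lemma \ref{lem:upper} gives $S(t_0,x_0)\leq G(2h)$, with $G$ independent of $h$. We let $h\to0$.
\end{proof}

We now show that the sharpness controls the velocity. For a continuous weak solution, we write $\rho(t,y)\coloneqq\dist(y,K(t))$.

\begin{lem}[The front is not faster than its sharpness]\label{lem:finite}
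Let $I$ be a continuous weak solution such that $\sigma(I(t,\cdot))\leq c$ for all $t>0$. Then $\rho(t,y)\geq\rho(s,y)-c(t-s)$ for $0\leq s\leq t$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cont} we may shift time and assume $s=0$. Let $c'>c$ and $0<R_0<\rho(0,y)$. It suffices to show that $S(t,\cdot)>0$ on $\bar B(y,R_0-c't)$ for all $t<R_0/c'$. If not, there is a first time $t_0>0$ at which this closed ball contains a zero $x_0$ of $S(t_0,\cdot)$. Apply Lemma \ref{lem:lower} with speed $c'$ and $R=R_0-c't_0$. It shows that $|x_0-y|=R$, that $(x_0,(y-x_0)/R)$ is a contact pair, and that $\sigma(I(t_0,\cdot))\geq c'$. This is a contradiction.
\end{proof}

The converse is more delicate, because \eqref{bc} says nothing at the points of $\partial K(t)$ which cannot be touched from outside. We get around this by working with distance functions at generic points.

\begin{lem}[The front moves exactly at its sharpness]\label{lem:exact}
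If $I$ is a solution of sharpness $c$, then $K(t)=\{d_0\leq ct\}$ for all $t\geq0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:finite} and the monotonicity of $K(t)$, the result holds if $c=0$ or $K_0=\emptyset$. Otherwise $\rho$ is Lipschitz on $Q$ and $-c\leq\partial_t\rho\leq0$. It is then enough to prove that $\partial_t\rho\leq-c$ almost everywhere in $\{\rho>0\}$.

\emph{Step 1: generic points.} For rational $r>0$, let
\[
K_r(t)\coloneqq\{p\in\RR^N:\ \bar B(p,r)\subset K(t)\},\qquad\rho_r(t,y)\coloneqq\dist(y,K_r(t)).
\]
The sets $K_r(t)$ are closed and nondecreasing in $t$, and $\rho_r\geq\rho+r$ wherever $\rho>0$. The function $\rho_r$ is monotone in $t$ and, where finite, Lipschitz in $y$. By Fubini's theorem, for almost every $t_0>0$ there is a null set $\mathcal N\subset\RR^N$ with the following property. For $y\notin\mathcal N$, the function $\rho(\cdot,y)$, and every $\rho_r(\cdot,y)$ such that $K_r(t_0)\neq\emptyset$, are finite near $t_0$ and differentiable at $t_0$. Fix such a time $t_0$.

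If $p_1,p_2$ are nearest points of $K_r(t_0)$ to $y_1,y_2$ respectively, then $(p_1-p_2)\cdot(y_1-y_2)\geq0$. So, for $\theta\in(0,1)$, the points $y_i'\coloneqq p_i+\theta(y_i-p_i)$ satisfy $|y_1'-y_2'|\geq\theta|y_1-y_2|$. Thus $y$ is a Lipschitz function of $y'$, and the points $y$ having some $y'$ in $\mathcal N$ form a null set. Let $\mathcal N'$ be the union of $\mathcal N$ and of these null sets, over all rational $r$ and $\theta$.

\emph{Step 2: an expanding ball behind the front.} Let $y\notin K(t_0)\cup\mathcal N'$, and let $b\coloneqq-\partial_t\rho(t_0,y)\geq0$. Let $x_0$ be a nearest point of $K(t_0)$ to $y$, and $\nu\coloneqq(y-x_0)/|y-x_0|$. Then $(x_0,\nu)$ is a contact pair.

The point $x_0$ lies in a closed ball contained in $K(t_0)$, and this ball must be tangent to $B(y,|y-x_0|)$. Hence $p\coloneqq x_0-r\nu$ belongs to $K_r(t_0)$ for some rational $r>0$. Since $|y-p|=\rho(t_0,y)+r$, it is a nearest point of $K_r(t_0)$ to $y$. Choose a rational $\theta$ such that $y'\coloneqq p+\theta(y-p)$ lies strictly between $p$ and $x_0$. Then $y'\notin\mathcal N$. For $t$ near $t_0$,
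\[
\rho_r(t,y')+|y-y'|\geq\rho_r(t,y)\geq\rho(t,y)+r,
\]
with equality throughout at $t=t_0$. Consequently $\partial_t\rho_r(t_0,y')=-b$, and $r-\rho_r(t_0,y')=|x_0-y'|$.

Now $K(t)\supset\bar B(y',r-\rho_r(t,y'))$ for $t$ near $t_0$. Given $\eta>0$, it follows that $S=0$ on $\cC(t_0,y',|x_0-y'|,b+\eta,\tau)$ for small $\tau$. By Lemma \ref{lem:upper},
\[
\limsup_{s\searrow0}\frac{S(t_0,x_0+s\nu)}{s|\log s|}\leq b+2\eta .
\]
In view of \eqref{bc}, we conclude that $b\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$(i)$ Uniqueness follows from Lemmas \ref{lem:exact} and \ref{lem:comp}. For existence, let $\Sigma\coloneqq\{(t,x)\in Q:\ d_0(x)\leq ct\}$. Each $(t_0,x_0)\in\Sigma$ with $t_0>0$ lies in an expanding ball of speed $c$ contained in $\Sigma$. If $c>0$, take $\cC(t_0,y,ct_0,c,t_0/2)$, where $y$ is a nearest point of $K_0$ to $x_0$. If $c=0$, use the assumption on $K_0$. Proposition \ref{prop:prescribed} provides a continuous weak solution saturated exactly on $\Sigma$, and it satisfies Definition \ref{defi:adm}\,$(i)$.

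Let $(x_0,\nu)$ be a contact pair at time $t_0>0$. Lemma \ref{lem:upper}, applied to the expanding ball above, shows that the upper limit in \eqref{bc} is at most $c$. Suppose now that $c>0$, and take $y=x_0+r\nu$ such that $\rho(t_0,y)=r$. Then $\rho(t,y)=r+c(t_0-t)$ for $t\leq t_0$. So Lemma \ref{lem:lower} applies with $R=r$ and any speed $c'\in(0,c)$, and the lower limit in \eqref{bc} is at least $c$.

$(ii)$ By Lemma \ref{lem:finite}, the saturated set of $\tilde I(t,\cdot)$ is contained in $\{d_0\leq ct\}=K(t)$. We apply Lemma \ref{lem:comp} with $S_1=1-I$ and $S_2=1-\tilde I$.

$(iii)$ The distances $d_0^n\coloneqq\dist(\cdot,\{I_0^n=1\})$ are $1$-Lipschitz, so they converge locally uniformly. On compact subsets of $Q\setminus\Sigma$, Lemma \ref{lem:interior} bounds $S^n$ from below for large $n$. Hence any subsequence has a further subsequence which converges in $C^{1,2}_\loc(\{t>0\}\setminus\Sigma)$ to a positive solution.

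Next, fix $t_1>0$ and apply Lemma \ref{lem:upper} to expanding balls of speed $2c$ centered on $\{I_0^n=1\}$. This gives $S^n(t,x)\leq G((d_0^n(x)-c_nt)^+)$ for $t\geq t_1$ and large $n$, with $G$ independent of $n$.

Finally, near a point $(0,x_0)$, the functions $S^n$ are controlled from below by Lemma \ref{lem:interior} if $S_0(x_0)>0$. They are controlled from above by
\[
\overline S\coloneqq S_0(x_0)+\delta+A|x-x_0|^2+(2NA+1)t\quad\text{on }[0,+\infty)\times\bar B(x_0,1),
\]
for any $\delta>0$, with $A=A(\delta)$ and $n$ large. Indeed $\cP[\overline S]>0$ where $\overline S\leq1$.

The convergence is therefore locally uniform in $Q$. The limit is continuous, starts from $S_0$ and vanishes exactly on $\Sigma$. By Lemmas \ref{lem:cont} and \ref{lem:comp}, it equals $S$.

$(iv)$ Existence and uniqueness follow from $(i)$ with $c=\sigma(I_0)$. Let $s>0$. If $K(s)$ is neither empty nor $\RR^N$, then $I(s,\cdot)$ has a contact pair, and $\sigma(I(s,\cdot))=c$ by \eqref{bc}. Otherwise $K(t)=K(s)$ for $t\geq s$, and condition \eqref{bc} is void from time $s$ on. In both cases $I(s,\cdot)\in X$ and $I(s+\cdot,\cdot)$ is admissible. Uniqueness then gives the semigroup property.

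A non-saturated wave has no contact pair, so it is admissible. For a saturated wave, $K(t)$ is an advancing half-space, all contact pairs have $\nu=e$, and \eqref{wave} gives \eqref{bc} with $c=\sigma(I_0)$.
\end{proof}

\subsection{From distributed contacts to diffusion}\label{ss:limit}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Uniqueness is contained in Theorem \ref{th:all}. We obtain existence together with $(ii)$.

\emph{Step 1: the nonlocal problem.} Let $a\coloneqq2N/(J_2\ep^2)$. We have $S^\ep=\one_{\{t<T\}}\tilde S$, where $\tilde S(0,\cdot)=S_0$ and
\[
\partial_t\tilde S=\tilde S\left(aJ_\ep*(\one_{\{t<T\}}\tilde S)-a\tilde S+\tilde S-1\right).
\]
Add $\lambda\tilde S$ to both sides, with $\lambda$ large. On functions with values in $[0,1]$, the new right hand side is Lipschitz, nondecreasing in $\tilde S$ and in $T$, and takes values in $[0,\lambda]$. Picard iteration gives a unique global solution with values in $[0,1]$, which is nondecreasing in $S_0$ and in $T$. This monotonicity will pass to the limit.

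\emph{Step 2: compactness.} We argue in the spirit of \cite{BBM}. Let
\[
dm(z)\coloneqq\frac N{J_2}J(z)\,dz,\qquad D_\ep f(x,z)\coloneqq\frac{f(x+\ep z)-f(x)}\ep,\qquad\Gamma_\ep\coloneqq\int|D_\ep S^\ep|^2\,dm .
\]
Then $\int z_iz_j\,dm=\delta_{ij}$ and $S^\ep L_\ep S^\ep=\frac12L_\ep((S^\ep)^2)-\Gamma_\ep$. For each $x$, we therefore have
\[
\partial_tS^\ep=\tfrac12L_\ep\big((S^\ep)^2\big)-\Gamma_\ep-S^\ep(1-S^\ep),
\]
apart from one downward jump of size at most $1$ at $t=T(x)$. Taylor's formula gives $\|L_\ep\psi\|_{L^1}\leq C\|D^2\psi\|_{L^1}$ for $\psi\in C_c^\infty(\RR^N)$. Testing with $\psi\geq0$, we find that $\Gamma_\ep$ is bounded in $L^1_\loc(Q)$. It follows that, for every $\psi\in C_c^\infty(\RR^N)$, the function $t\mapsto\int S^\ep\psi$ has locally bounded variation, uniformly in $\ep$. By Helly's theorem, along a subsequence, $S^\ep(t,\cdot)$ converges weakly-$*$ in $L^\infty$ for every $t$.

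The Fourier transform of $J$ satisfies $1-\hat J(\xi)\geq\kappa\min(|\xi|^2,1)$ for some $\kappa>0$. By Plancherel's formula, for $\ep\leq1/R$,
\[
R^2\int_0^t\!\!\int_{|\xi|>R}|\widehat{\psi S^\ep}|^2\leq C\int_0^t\!\!\iint|D_\ep(\psi S^\ep)|^2\,dm\,dx\leq C(t,\psi).
\]
Moreover $\widehat{\psi S^\ep}(t,\xi)$ converges pointwise and boundedly. Hence $S^\ep$ converges in $L^2_\loc(Q)$ to some $S$. Along a further subsequence, $S^\ep(t,\cdot)\to S(t,\cdot)$ almost everywhere, for almost every $t$. We call such times \emph{good}.

\emph{Step 3: the diffusion term.} Let $F(s)\coloneqq\max(s,\delta)$, with $\delta\geq0$. For every ball $B$, the functions $D_\ep F(S^\ep)$ are bounded in $L^2((0,t)\times B\times\RR^N;ds\,dx\,dm)$. Testing against smooth functions of $(s,x)$ identifies their weak limit as $z\cdot\nabla F(S)$. In particular $S\in\cF$.

For $\phi\in\Phi$ and bounded $f$, we have $-\int\phi L_\ep f=\iint D_\ep f\,D_\ep\phi\,dm\,dx$, and $D_\ep\phi\to z\cdot\nabla\phi$ strongly in $L^2(dx\,dm)$. Let $B$ contain the $1$-neighborhood of the support of $\phi$. If $0\leq f\leq 1$, the points $x\notin B$ contribute at most $\|\phi\|_{L^1}\int_{|z|\geq1/\ep}|z|^2dm$, which tends to $0$. Therefore
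\begin{equation}\label{diffusion}
-\int_0^t\!\!\int\phi\,L_\ep F(S^\ep)\longrightarrow\int_0^t\!\!\int\nabla F(S)\cdot\nabla\phi .
\end{equation}

\emph{Step 4: the exposure.} Let $I\coloneqq1-S$, let $t$ be good and let $\phi\in\Phi$. Since $S(t,\cdot)=0$ on $\{T\leq t\}$, both sides of \eqref{Tsol} are infinite unless $\phi=0$ almost everywhere on $\{T\leq t\}$. We assume the latter from now on.

If $\int M(t,\cdot)\phi<+\infty$, then almost everywhere on $\{\phi>0\}$,
\[
-\log S^\ep(t,\cdot)=-\log S_0-\int_0^t\left(L_\ep S^\ep+S^\ep-1\right).
\]
Fatou's lemma and \eqref{diffusion} with $\delta=0$ give
\begin{equation}\label{fatou}
E_t[I](\phi)\leq\int M(t,\cdot)\phi .
\end{equation}

For the reverse inequality, take $\delta>0$. We have $\one_{\{S^\ep>\delta\}}L_\ep S^\ep\leq L_\ep F(S^\ep)$. So, before time $T(x)$,
\[
\partial_t\log F(S^\ep)\leq L_\ep F(S^\ep)-\one_{\{S^\ep>\delta\}}(1-S^\ep).
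\]
Integrate against $\phi$. Let $\ep\to0$, using \eqref{diffusion} and Fatou's lemma for the last term, and then let $\delta\to0$. We obtain
\[
E_t[I](\phi)+\int_0^t\!\!\int\one_{\{S=0\}}\phi\geq\int M(t,\cdot)\phi .
\]
If the right hand side is infinite, so is $E_t[I](\phi)$. If it is finite, then \eqref{fatou} at the good times $s<t$ shows that $S>0$ almost everywhere in $(0,t)\times\{\phi>0\}$, so the double integral vanishes. In both cases \eqref{Tsol} holds. By uniqueness the whole family $S^\ep$ converges, which proves $(i)$ and $(ii)$.

\emph{Step 5: proof of $(iii)$.} Let $t>0$, $\Omega\coloneqq\RR^N\setminus K(t)$ and $\phi\in\Phi$. Both sides of \eqref{Tsol} are infinite unless $\phi=0$ almost everywhere on $K(t)$, so we assume this. We use two facts: quasi-every point is a Lebesgue point of an $H^1$ function, and an $H^1$ function which vanishes quasi-everywhere outside an open set $\Omega$ belongs to $H^1_0(\Omega)$ \cite[Chapters 6 and 9]{AH}. As a union of closed balls, $K(t)$ has positive lower density at each of its points. Hence $\phi\in H_0^1(\Omega)$.

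There are thus $\phi_j\in\Phi$, supported in $\Omega$, such that $\phi_j\leq\phi$ and $\phi_j\to\phi$ in $H^1$ and almost everywhere. For $\phi_j$, the identity \eqref{Tsol} is obtained by integrating $\cP[S]=0$ over $(0,t)\times\Omega$. The two logarithmic integrals pass to the limit by Fatou's lemma and the bound $\phi_j\leq\phi$.
\end{proof}

\subsection{Back to the travelling waves}\label{ss:back}

\begin{proof}[Proof of Corollary \ref{cor:spread}]
Let $u$ be the profile of a saturated wave of speed $c^*$, translated so that $u=1$ on $(-\infty,R]$, where $B(0,R)$ contains the support of $I_0$. By Theorem \ref{th:main}\,$(ii)$, $I(t,x)\leq u(x\cdot e-c^*t)$ for every unit vector $e$. This proves the second limit.

If $c<\sigma(I_0)$, the first limit follows from Theorem \ref{th:main}\,$(i)$. There remains the case $c<2$, for which we adapt \cite{AW}. The strong maximum principle, applied in $\{I<1\}$, gives $I(1,\cdot)>0$. Fix $c'\in(c,2)$. Let $\varphi>0$ be the principal Dirichlet eigenfunction of a ball centered at the origin, so large that the eigenvalue $\lambda$ satisfies $\gamma\coloneqq1-c'^2/4-\lambda>0$. For $q\in\RR^N$ with $|q|\leq c'$, let
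\[
W\coloneqq\kappa\,e^{-q\cdot\xi/2}\varphi(\xi),\qquad\xi\coloneqq x-q(t-1).
\]
Then $\partial_tW\leq\Delta W+W-\gamma W$. If $\kappa>0$ is small, independently of $q$, we have $W<I$ at $t=1$, $W<1$ and $|\Delta W+W|<\gamma$. Hence $\partial_tW<(1-W)(\Delta W+W)$ where $W>0$, and $W$ never touches $I$. It follows that $I\geq\kappa_1\coloneqq\kappa\varphi(0)$ in the cone $\{|x|\leq c'(t-1)\}$.

Given $\delta\in(0,1)$, let $\theta\coloneqq\delta\kappa_1/4$ and $R_1^2\coloneqq4N/\kappa_1$. Consider a cylinder $[t_1,t_2]\times\bar B(x_1,R_1)$ contained in this cone, with $t_2-t_1=(1-\delta)/\theta$. The function $\tilde W\coloneqq\theta(t-t_1)-|x-x_1|^2/R_1^2$ is nonpositive on its parabolic boundary. At a first contact with $I$ we would have $\kappa_1\leq\tilde W\leq1-\delta$, and therefore
\[
(1-\tilde W)(\Delta\tilde W+\tilde W)\geq\delta\kappa_1/2>\partial_t\tilde W,
\]
which is impossible. So $I(t_2,x_1)\geq1-\delta$. This applies to all $|x_1|\leq ct_2$ once $t_2$ is large.
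\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
$(i)$ Let the wave have speed $c$ and direction $e$. Take a nonzero $\phi\in C_c^\infty(\RR^N)$, $\phi\geq0$, supported in $\{z^*<x\cdot e<z^*+c\}$. On this support, the data stay away from $1$ for large $n$. Use \eqref{Tsol}, or the logarithmic form of \eqref{nonlocal}, and move the diffusion operator onto $\phi$. We get $-\int\phi\log S^n(t,\cdot)\leq C(1+t)$ for almost every $t$. By Fatou's lemma, any $L^1_\loc$ limit of $S^n$ obeys the same bound. But the wave is saturated on the support of $\phi$ for $t\geq1$.

$(ii)$ By the main theorem of \cite{AHN}, there is a saturated wave of speed $2$ whose profile satisfies $u_2(z)\geq C^{-1}e^{-z}$ for large $z$. There is also one of speed $3$ such that $u_3(z)\leq Ce^{-\lambda^+z}$ for large $z$, where $\lambda^+=(3+\sqrt5)/2>1$. Hence $u_3\leq u_2(\cdot-A)$ on $\RR$ if $A$ is large. Yet the saturated set of the faster wave eventually overtakes that of the slower one.
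\end{proof}

\end{document}
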